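\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,esint}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newtheorem{open}{Open Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The critical dimension for stable solutions of quasilinear symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns bounded stable solutions of symmetric systems
\[
-\div(\Phi'(|\nabla u_i|^2)\nabla u_i)=H_i(u)\quad\text{in }\R^n,\qquad i=1,\dots,m,
\]
with arbitrary nonlinearities $H_i\ge0$. A Liouville theorem of Fazly states that such solutions are constant if $n\le4$ and their gradient is bounded. We show that, if $\Phi(s)$ behaves like $s^{p/2}$ near $s=0$ with $p\ge2$, they are constant whenever
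\[
n\le p+\frac{4p}{p-1},
\]
with no assumption on the gradient. This range is optimal for every such $\Phi$ and every $m$. For the Laplacian, the mean curvature operator and the regularized $p$-Laplacians it reads $n\le10$. We also extend Fazly's pointwise bounds for radial solutions, in and above the critical dimension, to nonradial solutions.

For $1<p<2$ we prove the Liouville theorem when $n\le5p$, and we show that the radial critical dimension is no longer the right one. For each $n\ge11$ there is an interval of exponents $p<2$ with $n<p+\frac{4p}{p-1}$ for which a symmetric system of two $p$-Laplace equations, with $H_i\ge0$, has a nonconstant bounded stable solution.
\end{abstract}

\maketitle

\noindent{\it\footnotesize 2020 Mathematics Subject Classification.} {\scriptsize 35J47, 35J92, 35J93, 35B53, 35B35.}\\
{\it\footnotesize Keywords: quasilinear symmetric systems, stable solutions, Liouville theorems, critical dimension, symmetry breaking.}

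\tableofcontents

\section{Introduction}

Our starting point is the work of Fazly \cite{f} on entire solutions $u=(u_i)_{i=1}^m$ of
\begin{equation}\label{main}
-\div(\Phi'(|\nabla u_i|^2)\nabla u_i)=H_i(u)\quad\text{in }\R^n,
\end{equation}
where $H\in C^1(\R^m;\R^m)$. The mean curvature operator and the (regularized) $\ell$-Laplacian correspond to
\begin{equation}\label{models}
\Phi(s)=2(\sqrt{1+s}-1)\qquad\text{and}\qquad\Phi(s)=\tfrac2\ell\big((\epsilon+s)^{\ell/2}-\epsilon^{\ell/2}\big),\quad \ell>1,\ \epsilon\ge0.
\end{equation}
We always take $\Phi\in C^2(0,\infty)$ with $\Phi'>0$ and $\Phi'+2s\Phi''>0$, and we put
\[
a(t)=t\Phi'(t^2),\qquad E(t)=ta(t),\qquad P(t)=\frac{tE'(t)}{E(t)}=2+\frac{2t^2\Phi''(t^2)}{\Phi'(t^2)}>1.
\]
The following hypothesis is in force in the whole paper, and it defines the exponent $p$.
\begin{enumerate}
\item[] Condition (C). There are $p>1$, $\theta\in(0,1]$ and $C>0$ such that $|P(t)-p|\le C\min\{t,1\}^\theta$ for all $t>0$.
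\end{enumerate}
The functions in \eqref{models} satisfy (C) with $p=2$, except that $p=\ell$ when $\epsilon=0$. For solutions with bounded gradient only small values of $t$ matter, since $\Phi$ may then be modified for large $s$. In that case every $\Phi\in C^2([0,\infty))$ with $\Phi'(0)>0$ is admissible, with $p=2$. Condition (C) replaces the growth conditions (A) and (B) of \cite{f}, which do not require $P$ to have a limit at $0$.

By a solution we mean a weak solution $u\in C^1(\R^n;\R^m)$ such that $u_i$ is $C^2$ in $\Omega_i=\{\nabla u_i\ne0\}$. This includes classical solutions. We write $\A(\xi)=\Phi'(|\xi|^2)I+2\Phi''(|\xi|^2)\xi\otimes\xi$.

\begin{dfn}
System \eqref{main} is symmetric if $\partial_jH_i=\partial_iH_j$ for all $i,j$. A solution of a symmetric system is stable if
\begin{equation}\label{S}
\sum_i\int\partial_iH_i(u)\zeta_i^2+\sum_{i\ne j}\int|\partial_jH_i(u)|\,\zeta_i\zeta_j\le\sum_i\int\A(\nabla u_i)\nabla\zeta_i\cdot\nabla\zeta_i
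\end{equation}
whenever each $\zeta_i$ is Lipschitz with compact support in $\Omega_i$.
\end{dfn}

In \cite{f} stability means that the linearized system has a solution $\phi$ whose components keep their signs and satisfy $\partial_jH_i(u)\phi_i\phi_j>0$. This implies \eqref{S} by \cite[Lemma 3.1]{f}, so our Liouville theorems apply to that notion as well. We shall improve the following result, which is contained in Theorems 5.1 and 5.2 of \cite{f}.

\begin{thmA}
Let $u$ be a bounded stable solution of a symmetric system \eqref{main}, in the sense of \cite{f}.
\begin{enumerate}
\item[(i)] If $\Phi$ satisfies (A) or (B), $H_i\ge0$, $|\nabla u_i|\in L^\infty\cap W^{1,2}_{loc}$ and $n\le4$, then $u$ is constant.
\item[(ii)] If $\Phi(s)=\frac2ps^{p/2}$, $\partial_jH_i>0$, and $u$ is radial and nonconstant, then $n>p+\frac{4p}{p-1}$. Moreover $\sum_i|u_i(r)-u_i(\infty)|\ge cr^{-\gamma_{n,p}}$ for $r\ge1$, where
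\[
\gamma_{n,p}=\frac1p\Big(n-p-2-2\sqrt{\tfrac{n-1}{p-1}}\Big).
\]
\end{enumerate}
\end{thmA}

The gap between the two dimensions led Fazly to remark that (i) is probably not optimal. For the single equation $-\Delta u=f(u)$ the gap has since been closed. Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs} proved interior H\"older estimates for $n\le9$. Dupaigne and Farina \cite{df} then showed that stable solutions bounded below are constant if $f\ge0$ and $n\le10$, which matches the radial results of \cite{cc,v}. Sharp growth conditions for $n\ge10$ are due to Peng, Zhang and Zhou \cite{pzz}, and Huang, Zhou and Zou \cite{hzz} extended these results to sign-changing $f$.

For a single $p$-Laplace equation, Cabr\'e, Miraglio and Sanch\'on \cite{cms} obtained H\"older estimates when $n<N(p)$, where
\[
N(p)=\begin{cases}p+\frac{4p}{p-1}&\text{if }p\ge2,\\ 5p&\text{if }1<p<2.\end{cases}
\]
They asked whether the radial range $n<p+\frac{4p}{p-1}$ is also the right one for $p<2$. The recent work of Luo \cite{luo} on variable coefficients has the same restriction $n<N(p)$. For a single mean curvature equation with arbitrary $f$, Farina and Navarro \cite{fn} treated radial solutions, and Xu \cite{xu} proved a Liouville theorem for $n\le10$ under the decay assumption $|\nabla u|=o(1/|x|)$. For systems with general nonlinearities we know of no result beyond $n=4$.

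We prove that a bounded stable solution of a symmetric system with $H_i\ge0$ is constant whenever
\[
n\le N(p),
\]
see Theorem \ref{liou}. No bound on the gradient is needed, and the sign condition can be relaxed. Observe that $N(p)>5$ for all $p$ and that $N(2)=10$. For $p\ge2$ this range is optimal for each $\Phi$ and each $m$ (Theorem \ref{radial}), so the critical dimension depends only on the behaviour of $\Phi$ at the origin. When $p\ge2$ and $n>N(p)$, Theorem \ref{growth} gives the sharp bound
\[
\sum_{i=1}^m\big(u_i(x)-\inf u_i\big)\ge c|x|^{-\gamma_{n,p}}\quad\text{for large }|x|
\]
for nonconstant solutions with bounded gradient, with no radial symmetry.

For $p<2$ a different phenomenon occurs. Theorem \ref{break} provides bounded nonconstant stable solutions, with $m=2$ and $H_i\ge0$, for some pairs $(n,p)$ with $n<p+\frac{4p}{p-1}$. Thus the dimension in Theorem A(ii) is correct for nonradial solutions when $p\ge2$, but in general not when $p<2$. In particular, the Liouville version of the question in \cite{cms} has a negative answer for symmetric systems. We do not determine the critical dimension for $p<2$, and the question for a single equation remains open.

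Several tools are borrowed. The test function $(x\cdot\nabla u)\eta$ is from \cite{cfrs}, and the scalar cases of Lemma \ref{dil} for the $p$-Laplacian and the mean curvature operator are in \cite{cms,xu}. Lemma \ref{geo} is a form of the inequality of \cite{sz,fsv,f}. Lemma \ref{level} and the higher integrability derived from it follow \cite{cfrs,cms}. Comparing a lower energy bound with the decay of supersolutions is the strategy of \cite{df}, and summing errors over dyadic scales is also used for variable coefficients, see \cite{luo}. What we add is the control of the errors caused by the inhomogeneity of $\Phi$, the energy decay without gradient bounds, and the construction in Theorem \ref{break}.

Section \ref{secstab} derives three inequalities from stability. Section \ref{secen} contains lower and upper bounds for the energy, and Section \ref{secliou} the Liouville theorems. The examples and two open problems are in Section \ref{secopt}.

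\section{Stability inequalities for symmetric systems}\label{secstab}

Let $q=\sup P<\infty$. Condition (C) shows that $E(t)/t^p$ has a positive limit as $t\to0$. Hence on bounded intervals $E(t)$ is comparable to $t^p$ and $P-1$ is bounded away from $0$. Also, $a$ and $E$ are increasing, and $E(\lambda t)\le\lambda^qE(t)$ for $\lambda\ge1$. In $\Omega_i$ we set
\[
w_i=|\nabla u_i|,\quad \nu_i=\nabla u_i/w_i,\quad E_i=E(w_i),\quad P_i=P(w_i),\quad \A_i=\A(\nabla u_i),\quad g_i=H_i(u),
\]
and integrals involving these quantities are taken over $\Omega_i$. Note that
\begin{equation}\label{A}
w_i^2\A_i=E_i\big(I+(P_i-2)\nu_i\otimes\nu_i\big)\le qE_iI .
\end{equation}
We omit the index $i$ when only one component is involved. In this section $n\ge2$ and $u$ is a stable solution of a symmetric system.

The field $V=a(w)\nu$ is $C^1$ in $\Omega$, with $\partial_kV=\A\nabla\partial_ku$ and $\div V=-g$. Therefore
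\begin{equation}\label{lin}
\int V\cdot\nabla\xi=\int g\xi,\qquad \int\A\nabla\partial_ku\cdot\nabla\xi=\int\xi\,\partial_kg
\end{equation}
for Lipschitz $\xi$ with compact support in $\Omega$. Writing $\partial_ku=w\nu^k$ and using that $\div\nu$ is the tangential divergence of $\nu$ along the level sets, we find
\begin{equation}\label{D}
D:=\sum_k\A\nabla\partial_ku\cdot\nabla\partial_ku=\A\nabla w\cdot\nabla w+w^2\sum_k\A\nabla\nu^k\cdot\nabla\nu^k\ge\A\nabla w\cdot\nabla w+\frac{E(\div\nu)^2}{n-1}.
\end{equation}
We first deal with the critical set.

\begin{lemma}\label{cut}
The functions $D$ and $a(w)|\nabla w|$ are integrable on bounded subsets of $\Omega$, and $E(w)\in W^{1,1}_{loc}(\R^n)$. If $\eta$ and $X$ are a Lipschitz function and a Lipschitz vector field with compact support in $\R^n$, then $w\eta$, $X\cdot\nabla u$ and $|X\cdot\nabla u|$ are admissible in \eqref{S} and \eqref{lin}.
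\end{lemma}

\begin{proof}
Let $\chi_\varepsilon=\min\{(w/\varepsilon-1)_+,1\}$. Take $\xi=\chi_\varepsilon\eta^2\partial_ku$ in the second identity of \eqref{lin} and sum over $k$. The term containing $\nabla\chi_\varepsilon$ is nonnegative, so Young's inequality and \eqref{A} give
\[
\frac12\int\chi_\varepsilon\eta^2D\le2q\int E|\nabla\eta|^2+\int w|\nabla g|\eta^2 .
\]
Letting $\varepsilon\to0$ proves the claim on $D$. On bounded sets $a(w)^2|\nabla w|^2\le CED$, and $|\nabla(\chi_\varepsilon E)|\le Ca(w)|\nabla w|$. This gives the next two claims.

Each of the listed functions $\xi$ satisfies $|\xi|\le Cw$ and $\int\A\nabla\xi\cdot\nabla\xi<\infty$. The function $\chi_\varepsilon\xi$ has compact support in $\Omega$, and
\[
\int\A\nabla(\xi-\chi_\varepsilon\xi)\cdot\nabla(\xi-\chi_\varepsilon\xi)\le C\int_{\{0<w<2\varepsilon\}\cap\operatorname{supp}\xi}(\A\nabla\xi\cdot\nabla\xi+D)\to0 .
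\]
Since $\A^{-1}V\cdot V=E/(P-1)$ is bounded on bounded sets, we can pass to the limit in \eqref{S} and \eqref{lin}.
\end{proof}

\begin{lemma}\label{geo}
For every Lipschitz $\eta$ with compact support,
\[
\sum_i\int E_i(\div\nu_i)^2\eta^2\le(n-1)q\sum_i\int E_i|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{lin} with $\xi=\eta^2\partial_ku_i$, and then \eqref{S} with $\zeta_i=w_i\eta$. We get
\[
\sum_i\int\big(D_i\eta^2+w_i\A_i\nabla w_i\cdot\nabla\eta^2\big)=\sum_{i,j}\int\partial_jH_i(u)\nabla u_i\cdot\nabla u_j\,\eta^2\le\sum_i\int\A_i\nabla(w_i\eta)\cdot\nabla(w_i\eta).
\]
Now expand the right-hand side and apply \eqref{A} and \eqref{D}.
\end{proof}

The next inequality has the same form as for the $p$-Laplacian, with $p$ replaced by the function $P_i$.

\begin{lemma}\label{dil}
Let $r=|x|$ and $\tau_i=(x\cdot\nu_i)^2/r^2\in[0,1]$. For every Lipschitz $\eta=\eta(r)$ with compact support,
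\begin{equation}\label{dileq}
\sum_i\int E_i\Big[(n-P_i)\eta^2+2(1-P_i\tau_i)r\eta\eta'-\tau_i\big(1+(P_i-2)\tau_i\big)r^2\eta'^2\Big]\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_i=x\cdot\nabla u_i$, so that $x\cdot\nabla g_i=\sum_j\partial_jH_i(u)c_j$. Inequality \eqref{S} with $\zeta_i=|c_i\eta|$ yields
\begin{equation}\label{d1}
0\le\sum_i\int\Big[\A_i\nabla c_i\cdot\nabla(c_i\eta^2)-(x\cdot\nabla g_i)c_i\eta^2+c_i^2\A_i\nabla\eta\cdot\nabla\eta\Big].
\end{equation}
Take $\xi=x_kc\eta^2$ in the second identity of \eqref{lin} and sum over $k$. As $\sum_k(\A\nabla\partial_ku)^k=-g$, this gives
\[
\int\A(D^2u\,x)\cdot\nabla(c\eta^2)-\int(x\cdot\nabla g)c\eta^2=\int gc\eta^2=\int V\cdot\nabla(c\eta^2).
\]
We have $\nabla c=\nabla u+D^2u\,x$, $\A\nabla u+V=E'(w)\nu$ and $\nu\cdot\nabla c=w+x\cdot\nabla w$. Hence the first two terms in \eqref{d1} contribute
\[
\int E'(w)\,\nu\cdot\nabla(c\eta^2)=\int\big[PE\eta^2+\eta^2x\cdot\nabla E+2PE\tau r\eta\eta'\big]=\int E\big[(P-n)\eta^2-2(1-P\tau)r\eta\eta'\big].
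\]
By \eqref{A}, the third term equals $E\tau(1+(P-2)\tau)r^2\eta'^2$.
\end{proof}

To replace $P_i$ by $p$ we must show that little energy lies where the gradient is not small. Put
\[
G(t)=\int_0^t\sigma a'(\sigma)\,d\sigma=\int_0^t(1-1/P)E'\,d\sigma .
\]
Then $0\le G\le E$, and $G\ge cE$ on bounded intervals. For $t\ge1$ we have $G(t)\ge G(1)+a(t)-a(1)\ge ca(t)$. Thus
\begin{equation}\label{G}
tG(t)\ge cE(t)\min\{t,1\}\qquad\text{for all }t>0 .
\end{equation}

\begin{lemma}\label{level}
Let $B$ be a ball of radius $R$. If $h\in C^1(\R)$ is nondecreasing and $h(u_i)H_i(u)\le0$ in $2B$, then
\[
\int_Bw_iG(w_i)h'(u_i)\le\frac CR\,\sup_{2B}|h(u_i)|\,\sum_j\int_{2B}E_j .
\]
\end{lemma}

\begin{proof}
The equation gives $\div(G(w)\nu)=-gw-(E-G)\div\nu$ in $\Omega$. Multiply by $h(u)\eta^2\chi_\varepsilon$, where $\eta$ is a standard cutoff between $B$ and $2B$, and integrate by parts. Since $G|\nabla\chi_\varepsilon|\le2a(w)|\nabla w|\mathbf 1_{\{w<2\varepsilon\}}$, Lemma \ref{cut} allows us to let $\varepsilon\to0$. We obtain
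\[
\int wGh'(u)\eta^2=\int h(u)gw\eta^2+\int h(u)\big[(E-G)\eta^2\div\nu-G\nu\cdot\nabla\eta^2\big].
\]
The first integral on the right is nonpositive. The second is bounded by the Cauchy--Schwarz inequality and Lemma \ref{geo}.
\end{proof}

\section{Lower and upper bounds for the energy}\label{secen}

Set $\En(R)=\sum_i\int_{B_R}E_i$. Let $\gamma=0$ if $n\le N(p)$, and let $\gamma=\gamma_{n,p}$ if $p\ge2$ and $n>N(p)$.

\begin{prop}\label{lower}
Let $n>p$, and assume $n\le N(p)$ or $p\ge2$. Let $u$ be a nonconstant stable solution of a symmetric system. Suppose that for some $C,\sigma>0$
\begin{equation}\label{err}
\sum_i\int_{B_R}E_i|P_i-p|\le CR^{-\sigma}\En(2R)\quad\text{whenever }R\ge1\text{ and }\En(2R)\le(2R)^{n-p}.
\end{equation}
Then $\En(R)\ge cR^{n-p-p\gamma}$ for some $c>0$ and all large $R$.
\end{prop}

\begin{proof}
Let $b=n-p-p\gamma\in(0,n-p]$. If $\eta=r^{-b/2}$ and $P_i$ is replaced by $p$, the bracket in \eqref{dileq} becomes $r^{-b}K(\tau_i)$, where
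\[
K(\tau)=n-p-b+pb\tau-\tfrac{b^2}4\tau\big(1+(p-2)\tau\big).
\]
We claim that $K\ge0$ on $[0,1]$. If $p<2$, then $b=n-p\le4p$ and $K\ge b\tau(p-b/4)\ge0$. If $p\ge2$, then $K$ is concave, $K(0)=p\gamma\ge0$ and $K(1)=n-1-(p-1)(b/2-1)^2$. The last number vanishes when $n>N(p)$, and equals $b(p-(p-1)b/4)\ge0$ when $n\le N(p)$. This proves the claim.

Put $e_l=2^{-lb}\En(2^l)$. For $0\le j<k$, let $\eta$ be $\min\{2^{-jb/2},r^{-b/2}\}$ times a standard radial cutoff between $B_{2^{k-1}}$ and $B_{2^k}$. The bracket in \eqref{dileq} is at least
\begin{itemize}
\item $2^{-jb}(n-p-|P_i-p|)$ in $B_{2^j}$,
\item $-Cr^{-b}|P_i-p|$ in $B_{2^{k-1}}\setminus B_{2^j}$,
\item $-C2^{-kb}$ in $B_{2^k}\setminus B_{2^{k-1}}$.
\end{itemize}
Applying \eqref{err} on each dyadic ball, we find $C_0\ge1$, independent of $j$ and $k$, such that
\[
e_j\le C_0e_k+C_0\sum_{l=j+1}^k2^{-l\sigma}e_l\qquad\text{provided that }e_l\le1\text{ for }j<l\le k .
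\]
Fix $j_0$ with $e_{j_0}>0$ and $C_0\sum_{l>j_0}2^{-l\sigma}\le\frac12$. If $k>j_0$ and $2C_0e_k\le1$, downward induction gives $e_j\le2C_0e_k$ for $j_0\le j\le k$. Hence $2C_0e_k\ge\min\{1,e_{j_0}\}$ for all $k>j_0$. Since $\En$ is nondecreasing, the result follows.
\end{proof}

The upper bound does not use stability. The operator need not have $p$-growth for large gradients, so we apply the weak Harnack inequality only after blowing down. We use it in the form due to DiBenedetto and Trudinger \cite{dt}. Suppose that $Z\in W^{1,p}_{loc}(\R^n)$ is nonnegative and that, for a fixed $C$,
\begin{equation}\label{DG}
\int|\nabla(k-Z)_+|^p\eta^q\le C\int(k-Z)_+^p|\nabla\eta|^p\quad\text{for all }k\in\R,\ \eta\in C^1_c(\R^n;[0,1]).
\end{equation}
Then there are $\varepsilon_0,C'>0$ such that $(\fint_{B_\rho}Z^{\varepsilon_0})^{1/\varepsilon_0}\le C'\operatorname{ess\,inf}_{B_\rho}Z$ for all $\rho>0$. Consequently, if $Z$ is bounded and satisfies \eqref{DG}, then $Z(\rho\,\cdot)\to\operatorname{ess\,inf}Z$ in $L^1_{loc}$ as $\rho\to\infty$.

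\begin{prop}\label{upper}
Let $u$ be a bounded solution of \eqref{main}, and suppose that for some $z_1,\dots,z_m\in\R$
\begin{equation}\label{sign}
(u_i-z_i)H_i(u)\le0\quad\text{in }\R^n,\qquad i=1,\dots,m.
\end{equation}
Then $\liminf_{R\to\infty}R^{p-n}\En(R)=0$.
\end{prop}

\begin{proof}
Fix a component. Let $k\le z$, $v=(k-u)_+$ and $\eta\in C^1_c(\R^n;[0,1])$. Since $gv\ge0$, testing the equation with $v\eta^q$ gives
\[
\int_{\{u<k\}}E(w)\eta^q\le q\int_{\{u<k\}}a(w)v\eta^{q-1}|\nabla\eta| .
\]
Use $a(w)\lambda\le E(w)+E(\lambda)$ with $\lambda=2qv|\nabla\eta|/\eta$, together with $\eta^qE(\lambda)\le E(\eta\lambda)$. It follows that the left-hand side is at most $\int E(2qv|\nabla\eta|)$.

Set $U^R(x)=u(Rx)$ and $E_R(t)=R^pE(t/R)$. As $u$ is bounded, for $R\ge R_0(\eta)$ we get
\begin{equation}\label{cac}
\int_{\{U^R<k\}}E_R(|\nabla U^R|)\eta^q\le C\int(k-U^R)_+^p|\nabla\eta|^p\qquad(k\le z),
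\end{equation}
with $C$ depending only on $\Phi$. The same holds for $-u$ and $-z$. Taking $k=z$, we see that $E_R(|\nabla U^R|)$ is bounded in $L^1_{loc}$.

We have $E_R(t)\ge ct^p$ for $t\le R$, and $E_R(t)\ge cR^{p-1}t$ for $t\ge R$. So $\nabla U^R\mathbf 1_{\{|\nabla U^R|\le R\}}$ is bounded in $L^p_{loc}$, and the rest of $\nabla U^R$ tends to $0$ in $L^1_{loc}$. Along a sequence, the same for all components, $U^R\to U\in W^{1,p}_{loc}\cap L^\infty$ in $L^p_{loc}$. By \eqref{cac} and lower semicontinuity, $\min\{U,z\}$ satisfies \eqref{DG} for $k\le z$, and hence for all $k$. So does $-\max\{U,z\}$. Therefore $U(\rho\,\cdot)$ converges to a constant as $\rho\to\infty$. A diagonal argument gives a sequence $R\to\infty$ along which each component $U^R$ tends to a constant $c_*$ in $L^p_{loc}$.

Along this sequence $\nabla U^R\to0$ in measure in $B_2$. Indeed, let $\delta>0$ and $k=\min\{c_*+\delta,z\}$. The measure of $B_2\cap\{k\le U^R<z\}$ tends to $0$, and \eqref{cac} gives
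\[
\limsup\int_{B_2\cap\{U^R<k\}}E_R(|\nabla U^R|)\le C\delta^p .
\]
The set $\{U^R>z\}$ is treated in the same way, and $\nabla U^R=0$ a.e.\ on $\{U^R=z\}$.

The function $a_R(t)=E_R(t)/t$ is at most $Ct^{p-1}$ for $t\le R$, and at most $E_R(t)/L$ for $t\ge L$, for any $L>0$. Hence $\int_{B_2}a_R(|\nabla U^R|)\to0$. Finally, testing the equation with $z-u$ times a cutoff and using \eqref{sign}, we obtain
\[
R^{p-n}\int_{B_R}E(w)\le C\int_{B_2}a_R(|\nabla U^R|)\to0 .\qedhere
\]
\end{proof}

\section{Liouville theorems and pointwise bounds}\label{secliou}

We can now prove the main result.

\begin{thm}\label{liou}
Let $\Phi$ satisfy (C), and let $u$ be a bounded stable solution of a symmetric system \eqref{main}. Assume that $H_i(u)\ge0$ for every $i$ or, more generally, that \eqref{sign} holds. If $n\le N(p)$, then $u$ is constant.
\end{thm}

\begin{proof}
If $H_i(u)\ge0$, then \eqref{sign} holds with $z_i=\sup u_i$. We may assume that $n>p$. Otherwise we regard $u$ as a function of $\lfloor p\rfloor+1\le N(p)$ variables, which preserves \eqref{S} by Fubini's theorem. Lemma \ref{level} with $h(t)=t-z_i$ and \eqref{G} give
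\[
\sum_i\int_{B_R}E_i\min\{w_i,1\}\le CR^{-1}\En(2R).
\]
By (C) and H\"older's inequality, \eqref{err} holds with $\sigma=\theta$. If $u$ were nonconstant, Proposition \ref{lower} would give $\En(R)\ge cR^{n-p}$ for large $R$. This contradicts Proposition \ref{upper}.
\end{proof}

The next theorem allows unbounded solutions. It is the nonradial counterpart of the bounds in \cite[Theorem 5.2]{f} in and above the critical dimension.

\begin{thm}\label{growth}
Let $u$ be a nonconstant stable solution of a symmetric system \eqref{main} with $H_i(u)\ge0$ for all $i$. Assume that $\nabla u$ is bounded or that $\Phi(s)=\frac2ps^{p/2}$. Then there is $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $n\le N(p)$, then $\sum_i\inf_{B_R}u_i\le-c\log R$ for large $R$. In particular, $u$ is not bounded below.
\item[(ii)] If $p\ge2$, $n>N(p)$ and $u$ is bounded below, then $\sum_i(u_i(x)-\inf u_i)\ge c|x|^{-\gamma_{n,p}}$ for large $|x|$.
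\end{enumerate}
\end{thm}

\begin{proof}
As before we may assume $n>p$. Now $E_i$ and $G(w_i)$ are comparable to $w_i^p$. Let $B$ be any ball, $R$ its radius and $L^p=\fint_{2B}|\nabla u|^p$, and suppose $L>0$. Let $\bar u_i$ be the mean of $u_i$ over $B$, and fix $1<\kappa<\frac n{n-p}$. We apply Lemma \ref{level} with
\[
h(t)=-\int_t^\infty\Big(1+\frac{|\sigma-\bar u_i|}{RL}\Big)^{-\kappa}d\sigma,\qquad -CRL\le h\le0 .
\]
Writing $v=1+|u_i-\bar u_i|/(RL)$, that lemma and the Sobolev--Poincar\'e inequality give
\[
\fint_B(w_i/L)^{p+1}v^{-\kappa}\le C,\qquad\fint_Bv^{\frac{np}{n-p}}\le C .
\]
Choose $s\in(p,p+\theta)$ with $\frac{\kappa s}{p+1-s}\le\frac{np}{n-p}$. H\"older's inequality then yields, for every ball $B$,
\begin{equation}\label{rh}
\Big(\fint_B|\nabla u|^s\Big)^{1/s}\le C\Big(\fint_{2B}|\nabla u|^p\Big)^{1/p}.
\end{equation}
Since $E_i|P_i-p|\le Cw_i^s$, this implies \eqref{err} with $\sigma=s-p$. By Proposition \ref{lower},
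\begin{equation}\label{lb}
\Big(\fint_{B_R}|\nabla u|^p\Big)^{1/p}\ge cR^{-1-\gamma}\quad\text{for large }R.
\end{equation}

A reverse H\"older inequality \eqref{rh} valid on all balls remains true, with a new constant, when $p$ on its right-hand side is replaced by any $t\in(0,p)$, see \cite{in}. For $\varepsilon>0$, the function $Z=u_i-\inf_{B_{8R}}u_i+\varepsilon$ is positive in $B_{8R}$. It satisfies $\div(\mu(x)|\nabla Z|^{p-2}\nabla Z)\le0$, with $\mu$ between two positive constants independent of $R$. The logarithmic Caccioppoli inequality and the weak Harnack inequality \cite[Chapter 3]{hkm} give, for some $\varepsilon_0>0$,
\[
\fint_{B_{2R}}|\nabla\log Z|^p\le CR^{-p},\qquad\Big(\fint_{B_{2R}}Z^{\varepsilon_0}\Big)^{1/\varepsilon_0}\le C\inf_{B_{2R}}Z .
\]
Hence $(\fint_{B_{2R}}w_i^t)^{1/t}\le CR^{-1}\inf_{B_{2R}}Z$ for $\frac1t=\frac1p+\frac1{\varepsilon_0}$. Let $\varepsilon\to0$ and put $M(R)=\sum_i\inf_{B_R}u_i$. Together with \eqref{lb} and the improved form of \eqref{rh}, we obtain
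\[
M(2R)-M(8R)\ge cR^{-\gamma}\quad\text{for large }R .
\]
When $\gamma=0$, summing over $R=4^j$ proves (i). For (ii), observe that $\sum_i(u_i(x)-\inf u_i)\ge M(|x|)-M(4|x|)$.
\end{proof}

\section{Optimality and symmetry breaking}\label{secopt}

We first show that for $p\ge2$ the dimension in Theorem \ref{liou} is optimal for every operator, as are the rates in Theorem \ref{growth} when $n\ge N(p)$. Radial examples for particular operators can be found in \cite{cc,v,fn}.

\begin{thm}\label{radial}
Let $\Phi$ satisfy (C) with $p\ge2$, and let $m\ge1$ and $n\ge N(p)$. There is a symmetric system \eqref{main} with $H_i\ge0$ that has a radially decreasing stable solution with $|\nabla u_i|$ comparable to $|x|^{-1-\gamma}$ at infinity. This solution is bounded if $n>N(p)$, and it is also stable in the sense of \cite{f}.
\end{thm}

\begin{proof}
Put $p'=\frac p{p-1}$, $\lambda=\sqrt{(n-1)(p-1)}$ and $\mu=1+(p-1)(1+\gamma)$. Then $p(1+\gamma)=n-2-\frac{2\lambda}{p-1}$, and so $\mu<n$. For small $\varepsilon>0$ define $w(r)$ by
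\[
a(w(r))=\varepsilon r\exp\int_0^r\frac{y(t)-1}t\,dt,\qquad y(r)=1-\mu+\mu(1+r^{p'})^{-\theta/p'} .
\]
Then $w\sim cr^{p'-1}$ at $0$, $w$ is comparable to $r^{-1-\gamma}$ at infinity, and $w\le C\varepsilon^{p'-1}(1+r)^{-1}$.

The function $v(r)=-\int_0^rw$ solves the scalar equation with right-hand side $g=a(w)(n-1+y)/r$. Here $g>0$ and $g'<0$ for $r>0$, and $g'\sim-cr^{p'-1}$ at $0$. Define $f$ by $f(v(r))=g(r)$. Then $f'(v)=-g'/w$ is positive, has a positive limit at $r=0$, and is $O(w^{p-2}r^{-2})$ at infinity, where also $g\to0$. So $f$ extends to a nonnegative $C^1$ function on $\R$.

Let $L\phi=-r^{1-n}(r^{n-1}a'(w)\phi')'-f'(v)\phi$ be the linearized operator on radial functions. Differentiating the equation gives $Lw=-(n-1)a(w)/r^2$. Let $\chi>0$ solve $(P-1)r\chi'=-\lambda\chi$, with $P=P(w)$, and put $\psi=w\chi$. Since $r\,\partial_r\log E(w)=Py/(P-1)$, we find
\[
wL\psi=\frac{E(w)\chi}{r^2}\Big[\lambda\Big(n-2+\frac{Py}{P-1}\Big)-\frac{\lambda^2}{P-1}-(n-1)\Big]=\frac{E(w)\chi}{r^2}\Big[\frac{\lambda p'\mu}{(1+r^{p'})^{\theta/p'}}+O(w^\theta)\Big].
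\]
This is positive for all $r>0$ if $\varepsilon$ is small.

Let $\phi$ be the solution of $L\phi=0$ given by the Volterra equation
\[
\phi(r)=1-\int_0^r\frac{t^{1-n}}{a'(w(t))}\int_0^t\sigma^{n-1}f'(v)\phi\,d\sigma\,dt .
\]
The Wronskian $r^{n-1}a'(w)(\phi'\psi-\phi\psi')$ is $O(r^{n-1-\lambda/(p-1)})$ at $0$, so it tends to $0$ there. Its derivative is $r^{n-1}\phi L\psi$. Thus $\phi/\psi$ increases as long as $\phi>0$, and $\phi$ never vanishes. Finally take $H_i(z)=f(\frac1m\sum_jz_j)$, $u_i=v$ and $\phi_i=\phi$.
\end{proof}

We turn to $p<2$. The function $p+\frac{4p}{p-1}$ decreases from $+\infty$ to $10$ on $(1,2)$. For $n\ge11$, let $p_n\in(1,2)$ be the point where it equals $n$. Then $p_n\le p_{11}=4-\sqrt5$.

\begin{thm}\label{break}
Let $n\ge11$, and let $p<p_n$ be sufficiently close to $p_n$, so that $n<p+\frac{4p}{p-1}$. There is $H\in C^1(\R^2;\R^2)$, with $H_i\ge0$ and $\partial_2H_1=\partial_1H_2\ge0$, such that
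\[
-\Delta_pu_i=H_i(u_1,u_2)\quad\text{in }\R^n,\qquad i=1,2,
\]
has a bounded, positive, nonradial stable solution tending to $0$ at infinity. Moreover, on each ball this solution minimizes the energy with respect to all uniformly small $C^1_c$ perturbations.
\end{thm}

The proof combines two classical devices, bifurcation of singular profiles on the sphere (compare \cite{bv}) and minimization between barriers. The main point is Step 2: for $p=p_n$, the bifurcating profile is strictly more stable than the radial one.

\begin{proof}
For $t\in(0,1)$ and small $\alpha>0$, put $k=p+p/\alpha>4$, $c_\alpha=n-p-\alpha(p-1)>0$ and
\[
F(z)=\frac{c_\alpha}{\alpha k}\Big[(1-t)\big((\alpha z_1)_+^k+(\alpha z_2)_+^k\big)+2t(\alpha z_1)_+^{k/2}(\alpha z_2)_+^{k/2}\Big].
\]
Then $F\in C^2(\R^2)$, and its first and second derivatives are nonnegative.

Write $x=e^\tau\omega$ with $\omega\in\mathbb S^{n-1}$. In Steps 1--3, the operators $\nabla$, $\div$, $\Delta$ and all averages refer to the sphere. To a function $v(\tau,\omega)$ we associate the pair
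\begin{equation}\label{pair}
u_1(x)=\alpha^{-1}e^{\alpha(v-\tau)},\qquad u_2(x)=u_1(-x).
\end{equation}
Set $\check v(\tau,\omega)=v(\tau,-\omega)$ and $\rho^2=(1-v_\tau)^2+|\nabla v|^2$. A direct computation gives
\[
-\Delta_pu_1-\partial_1F(u)=|x|^{-p}(\alpha u_1)^{p-1}\mathcal N(v),
\]
where
\[
\begin{split}
\mathcal N(v)={}&(\partial_\tau+n-p)\big(\rho^{p-2}(1-v_\tau)\big)-\div(\rho^{p-2}\nabla v)-\alpha(p-1)\rho^p\\
&-c_\alpha e^{pv}\big[1-t+te^{p(1+\alpha)(\check v-v)/2}\big].
\end{split}
\]
The expression for $u_2$ is obtained by replacing $x$ with $-x$. Note that $\mathcal N(0)=0$, and that $\mathcal N$ is smooth in $\alpha$ across $\alpha=0$.

Fix once and for all
\[
s=\frac{n-p_n}2=\frac{2p_n}{p_n-1},\qquad\Lambda=2p_ns=(p_n-1)s^2,\qquad t_0=1-\frac{n-1}\Lambda .
\]
Since $n-1=\frac{(p_n+1)^2}{p_n-1}$ and $\Lambda=\frac{4p_n^2}{p_n-1}$, we have $n-1<\Lambda<2n$. In particular $t_0\in(0,1)$.

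\medskip
\noindent{\it Step 1: nonradial singular solutions.} We regard $\mathcal N$ as a map from $C^{2,1/2}(\mathbb S^{n-1})$ to $C^{0,1/2}(\mathbb S^{n-1})$, restricted to functions that depend only on $\omega_1$. For $(p,\alpha)=(p_n,0)$, its derivative at $0$ is $-\Delta-\Lambda$ on even functions and $-\Delta-\Lambda(1-t)$ on odd ones. The eigenvalues of $-\Delta$ are $0,n-1,2n,\dots$. So for $t=t_0$ the kernel is spanned by $\omega_1$, and the range is its orthogonal complement.

Consider the smooth map $\varepsilon^{-1}\mathcal N(\varepsilon(\omega_1+h))$, with $h\perp\omega_1$. It vanishes at $(\varepsilon,h,t,p,\alpha)=(0,0,t_0,p_n,0)$. Its derivative in $(h,t)$ at that point is the isomorphism $(h,t')\mapsto\mathcal N'(0)h+t'\Lambda\omega_1$. The implicit function theorem yields $v=v(\omega)$ and $t$, depending smoothly on $(\varepsilon,p,\alpha)$ near $(0,p_n,0)$, with $\mathcal N(v)=0$. The function $v$ is nonconstant for $\varepsilon\ne0$, and
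\[
v=\varepsilon\omega_1+O(\varepsilon^2),\qquad t=t_0+O(\varepsilon)\qquad\text{when }(p,\alpha)=(p_n,0).
\]

\medskip
\noindent{\it Step 2: strict stability.} For $\psi=\psi(\omega)$ define $\mathcal L\psi=e^{s\tau}\mathcal N'(v)[e^{-s\tau}\psi]$. In this step $(p,\alpha)=(p_n,0)$. With $Y=(s\psi+\nabla v\cdot\nabla\psi)/\rho^2$ we have
\[
\mathcal L\psi=s\rho^{p-2}\big(s\psi+(p-2)Y\big)-\div\big(\rho^{p-2}(\nabla\psi+(p-2)Y\nabla v)\big)-pg\psi+pst\,e^{p(v+\check v)/2}(\psi-\check\psi).
\]
Here, because $\mathcal N(v)=0$,
\[
g:=2se^{pv}\big[1-t+te^{p(\check v-v)/2}\big]=2s\rho^{p-2}-\div(\rho^{p-2}\nabla v).
\]
For $\varepsilon=0$ the operator is $\mathcal L_0\psi=-\Delta\psi+\frac12t_0\Lambda(\psi-\check\psi)$. It is self-adjoint, its kernel consists of the constants, and $\mathcal L_0\omega_1=\Lambda\omega_1$. By the implicit function theorem there are $\psi=1+O(\varepsilon)$ and $\lambda=O(\varepsilon)$, smooth in $\varepsilon$, with $\mathcal L\psi=\lambda\psi$ and $\fint\psi=1$.

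Average this equation over the sphere. The last term of $\mathcal L\psi$ is odd and drops out. Using the second formula for $g$ and $2ps=(p-1)s^2$, we get
\begin{equation}\label{lam}
\lambda=\fint\rho^{p-4}\Big[(2-p)s^2|\nabla v|^2\psi-\big((2-p)s+p\rho^2\big)\nabla v\cdot\nabla\psi\Big].
\end{equation}
In particular $\lambda=O(\varepsilon^2)$. Let $\kappa=(2-p)s+p=\frac{p(3-p)}{p-1}$. Then
\[
\mathcal L1=\kappa\Delta v+O(\varepsilon^2)=-\varepsilon(n-1)\kappa\,\omega_1+O(\varepsilon^2),
\]
and hence $\psi=1+\varepsilon\frac{(n-1)\kappa}\Lambda\omega_1+O(\varepsilon^2)$. Substituting in \eqref{lam}, we obtain $\lambda=\varepsilon^2\,\Theta\fint|\nabla\omega_1|^2+O(\varepsilon^3)$, where, with $d=p_n-1$,
\[
\Theta=(2-p)s^2-\frac{(n-1)\kappa^2}\Lambda=\frac{16p^2(2-p)-(p+1)^2(3-p)^2}{4(p-1)^2}=\frac{16-8d-16d^2-d^3}{4d}.
\]
The last numerator is decreasing in $d>0$ and exceeds $0.06$ at $d=0.765$. Since $d\le3-\sqrt5<0.765$, we have $\Theta>0$. Thus $\psi>0$ and $\mathcal L\psi>0$ for all small $\varepsilon>0$.

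\medskip
\noindent{\it Step 3: a bounded subsolution.} For $p$ near $p_n$, let $\delta(\tau)$, $\tau\ge0$, solve
\[
\delta'=-y(\delta),\qquad y(\delta)=1-\big(1-(p-1)s\delta\big)^{\frac1{p-1}},\qquad\delta(0)=\frac1{(p-1)s}>\frac14 .
\]
Then $\delta$ decreases to $0$, with $\delta'=-s\delta+O(\delta^2)$ and $\delta''=s^2\delta+O(\delta^2)$. Moreover,
\begin{equation}\label{rad}
\mathcal N(-\delta)=(p-1)sy+(n-p)\big(1-(p-1)s\delta\big)-\alpha(p-1)(1-y)^p-c_\alpha e^{-p\delta}.
\end{equation}
Call this function $\mathcal R_0(\delta)$ when $(p,\alpha)=(p_n,0)$. It satisfies $\mathcal R_0(0)=\mathcal R_0'(0)=0$. Since $p_n<2$, Bernoulli's inequality gives $y\le s\delta$, and therefore
\[
\mathcal R_0(\delta)\le2s(1-p_n\delta-e^{-p_n\delta})\le-2c_0\delta^2\qquad(0\le\delta\le\delta(0))
\]
for some $c_0>0$.

Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,\frac1{10}]$ and $\chi=0$ on $[\frac15,\infty)$. Set
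\[
\underline v=-\delta+\chi(\delta)(v+\delta-\delta\psi).
\]
Then $\mathcal N(\underline v)$ is a function $\mathcal R(\delta,\omega)$. We claim that, if $(v,\psi,t,p,\alpha)$ is close to $(0,1,t_0,p_n,0)$ in $C^2\times C^2\times\R^3$, then
\begin{equation}\label{tay}
\mathcal R(\delta,\omega)\le\mathcal R(0,\omega)+\delta\,\partial_\delta\mathcal R(0,\omega)-c_0\delta^2=-\delta\,\mathcal L\psi-c_0\delta^2 .
\end{equation}
Indeed, for $\delta\le\frac15$ the quantity $1-\underline v_\tau$ stays away from $0$. So $\mathcal R$ and its first two $\delta$-derivatives are uniformly close to those of $\mathcal R_0$, and Taylor's formula applies. For $\delta\ge\frac15$ the function $\mathcal R$ is given by \eqref{rad}, which is continuous in the parameters, and $\mathcal L\psi$ is small.

We now fix the parameters. First fix a small $\varepsilon>0$ and the function $\psi$ of Step 2. Then let $p<p_n$ and $\alpha>0$ be so close to $p_n$ and $0$ that \eqref{tay} and $\mathcal L\psi>0$ still hold, with $v$ and $t$ from Step 1. Thus $\mathcal N(\underline v)<0$. Since $v$ is small, we also have $v-\underline v=(1-\chi)(v+\delta)+\chi\delta\psi>0$.

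Let $U$ be the pair \eqref{pair} associated with $v$. It solves $-\Delta_pU_i=\partial_iF(U)$ in $\R^n\setminus\{0\}$ and is homogeneous of degree $-\alpha$. Let $\underline u$ be the pair associated with $\underline v$ in $\{|x|\ge1\}$. It is constant on $\partial B_1$, and its gradient vanishes there because $\delta'(0)=-1$. We extend it by this constant to $B_1$. Then $\underline u$ is a bounded $C^1$ weak subsolution with $0<\underline u_i<U_i$. In $\{|x|>1\}$ it is a classical strict subsolution with $\nabla\underline u_i\ne0$, and $\underline u_i/U_i\to1$ at infinity.

\medskip
\noindent{\it Step 4: the entire solution.} Take $M>1+\sup\underline u_1$ and a smooth $T$ with $0\le T'\le1$, $T(z)=z$ for $z\le M-1$, and $T'(z)=0$ for $z\ge M$. Define
\[
\tilde H(z)=F(T(z_1),T(z_2)),\qquad H_i=\partial_i\tilde H .
\]
Then $0\le H_i\le\partial_iF$, $\partial_2H_1=\partial_1H_2\ge0$, and $H_i(z)=0$ if $z_i\ge M$. So $\underline u$ is a subsolution for $H$, and the pair $\overline u_i=\min\{U_i,M\}$ is a supersolution.

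Let $u^R$ minimize $\int_{B_R}\big(\frac1p\sum_i|\nabla u_i|^p-\tilde H(u)\big)$ among pairs with $\underline u_i\le u_i\le\overline u_i$ and $u=\underline u$ on $\partial B_R$. Then $u^R$ solves the system. To see this, fix $u_2^R$, and in $H_1(z,u_2^R(x))$ replace $z$ by its projection onto $[\underline u_1(x),\overline u_1(x)]$. Since $\partial_2H_1\ge0$, the weak comparison principle places any free minimizer of the resulting scalar functional between $\underline u_1$ and $\overline u_1$. Hence $u_1^R$ is itself a free minimizer, and likewise $u_2^R$.

Uniformly bounded solutions of $p$-Laplace equations with uniformly bounded right-hand sides are locally bounded in $C^{1,\beta}$ for some $\beta>0$, see \cite{tol}. So along a sequence $u^R\to u$ in $C^1_{loc}$, where $u$ is an entire solution with $\underline u_i\le u_i\le\overline u_i$. By Schauder theory $u_i\in C^2(\Omega_i)$. The solution $u$ is bounded and positive. Since $u_i/U_i\to1$ at infinity, it tends to $0$ and is not radial.

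It remains to check that $u_i$ touches neither barrier.
\begin{itemize}
\item We have $-\Delta_pu_i\le\partial_iF(U)=-\Delta_pU_i$ and $\nabla U_i\ne0$. By the classical strong maximum principle, $\{u_i=U_i\}$ is open and closed in $\R^n\setminus\{0\}$. It is empty because $u_i$ is bounded.
\item At a point with $|x|>1$ and $u_i=\underline u_i$ we would have $-\Delta_pu_i\le-\Delta_p\underline u_i<H_i(\underline u)\le H_i(u)$, which is impossible.
\item By \cite{vaz}, a nonnegative $C^1$ function $Z\not\equiv0$ with $\Delta_pZ\in L^\infty$ and $\Delta_pZ\le CZ^{p-1}$ in a ball is positive inside, and has nonzero gradient at its boundary zeros. For $Z=M-u_i$ we have $\Delta_pZ\le CZ\le C'Z^{p-1}$, so $u_i<M$. For $Z=u_i-\underline u_i$ in $B_1$ we have $\Delta_pZ=-H_i(u)\le0$, with strict inequality where $Z=0$, so $Z\not\equiv0$. The gradient of $Z$ vanishes at any contact point, and therefore $u_i>\underline u_i$ in $\overline{B_1}$.
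\end{itemize}
Now let $\zeta\in C^1_c$ be supported in a given ball and uniformly small. Then $u^R+\zeta$ lies between the barriers for large $R$ in our sequence. Passing to the limit, the energy of $u+\zeta$ in that ball is at least that of $u$. The second variation in directions $\zeta_i\in C^1_c(\Omega_i)$ is therefore nonnegative. As $\partial_2H_1\ge0$, this is \eqref{S}, and Lipschitz test functions follow by approximation.
\end{proof}

Theorems \ref{liou} and \ref{break} leave two questions for singular operators.

\begin{open}
For $1<p<2$, what is the largest dimension in which the conclusion of Theorem \ref{liou} holds for all $m$? Does it tend to infinity as $p\to1$?
\end{open}

\begin{open}
The bifurcation in Theorem \ref{break} requires a positive coupling $t_0$. For $m=1$ and $1<p<2$, does the Liouville theorem hold for all $n\le p+\frac{4p}{p-1}$?
\end{open}

\end{document}
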